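\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vin}{\mathrm{in}}

\begin{document}

\title[Information, Compactness, and Existence]{Information, Compactness, and the Existence of Bayesian Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which common priors guarantee that every Bayesian game has an equilibrium? Absolute continuity of information is sufficient, and some condition is known to be needed. We study the question through the \emph{interaction structure}, a conditional expectation operator on the union of the agents' signal spaces. If this operator is compact, every game has an equilibrium. For priors with full support the converse holds, for any number of agents and already for games with finitely many actions. For an arbitrary prior, compactness is equivalent to existence surviving a small chance of independent signals, and also to existence surviving the entry of one agent with an independent signal. Two applications follow. Truth-or-noise signals admit a finite game with no equilibrium. Two Gaussian signal sequences, with correlations bounded away from one, guarantee equilibrium exactly when the correlations tend to zero.
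\end{abstract}

\maketitle

\section{Introduction}

Suppose that several agents receive private signals drawn from a common prior and then act simultaneously. With finitely many signals and actions, an equilibrium exists whatever the payoffs. With a continuum of signals, the answer depends on the prior. \citet{MW} and \citet{Balder} proved existence when the prior is absolutely continuous with respect to the product of its marginals. \citet{Simon} showed that existence can fail without this assumption, and \citet{Hellman} that it can fail with two agents. Our purpose is to find the condition on information that separates the two cases.

Say that a prior \emph{guarantees equilibrium} if every game played on it has one. Familiar priors fall outside the classical theorem. Two agents may each see a continuously distributed state with some probability, and see noise otherwise. Or each may watch one of two correlated Brownian paths. To our knowledge it was not known whether these priors guarantee equilibrium, and no necessary and sufficient condition was available even for priors that rule out no combination of signals.

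We report three kinds of results. All rest on a device that \citet{GM} introduced to study higher-order expectations in finite models.

\subsection*{Compactness Is Sufficient.}
Call information \emph{compact} if, at any given accuracy, each agent has a finite summary of his signal that is enough for forecasting any product event in the others' signals. Compact information guarantees equilibrium. Absolute continuity implies compactness, but some singular priors are compact too.

\subsection*{Compactness Is Necessary.}
Suppose that the prior has \emph{full support}, meaning that every event with positive probability under independent signals has positive probability under the prior. If information is not compact, we construct a game with finitely many actions and no equilibrium. This settles the question for all such priors. For any other prior, the construction works once we add an arbitrarily small chance of independent signals, or one agent with an independent signal. Both changes preserve absolute continuity. Compactness is the weakest sufficient condition preserved by either.

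\subsection*{Gaussian Signals.}
Let two agents observe sequences of normal variables, with correlation $\rho_l$ in coordinate $l$ and $\sup_l\rho_l<1$. This prior need not have full support. Even so, with no added noise or agents, it guarantees equilibrium if and only if $\rho_l\to0$. Absolute continuity requires $\sum_l\rho_l^2<\infty$.

\subsection*{The Interaction Structure and Escalation.}
Building on \citet{Samet}, \citet{GM} place all agents' signals in a single state space and encode beliefs in one Markov operator on it. They read off play in coordination games from its stationary distribution. We use the same operator, extended to interactions among more than two agents, and read off existence from its compactness.

Our counterexamples also echo their contagion of optimism, in which a quantity expected to rise at every step must pile up at its maximum. If the operator is not compact, there is an infinite list of strategies that induce quite different forecasts in some agent. We choose payoffs so that play at any position in the list drives play further along it. The list has no last position, so there is no equilibrium.

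\medskip
Section \ref{sec:model} sets out the model, and Section \ref{sec:B} defines the interaction structure. Sections \ref{sec:suff} and \ref{sec:nec} treat sufficiency and necessity. Section \ref{sec:gauss} studies Gaussian signals. Section \ref{sec:disc} discusses networks and what remains open.

\section{Model}\label{sec:model}

\subsection{The Information Structure}
The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ observes a signal $t^i$ in a standard Borel space $T^i$. The profile $t\in T=\prod_iT^i$ is drawn from a prior $P$ with marginals $\mu^i$. We write $E$ for expectation under $P$, and $Q=\bigotimes_i\mu^i$.

The prior is \emph{absolutely continuous} if $P\ll Q$. It has \emph{full support} if $Q\ll P$.\footnote{With countably many signals, all of positive probability, this is the usual notion. On a continuum it is stronger than topological full support.} For $\eta\in(0,1)$, its \emph{noisy version} is $P_\eta=(1-\eta)P+\eta Q$. Its \emph{version with an outsider}, $P_+$, adds an agent $0$ whose signal is uniform on $[0,1]$ and independent of $t$.

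\subsection{Games and Equilibrium}
A \emph{game} gives each agent a compact metric action space $A^i$ and a payoff $u^i(a,t)$, where $a\in A=\prod_iA^i$. Payoffs are continuous in $a$ and measurable in $t$, and $E\sup_a|u^i(a,t)|<\infty$. The game is \emph{finite} if all the $A^i$ are finite.

A strategy is a measurable map $\sigma^i:T^i\to\Delta(A^i)$, and agents randomize independently. An \emph{equilibrium} is a profile from which no agent can raise his ex ante expected payoff. In a finite game, this means that almost every signal uses only actions that maximize the conditional expected payoff.

\begin{defn}
A prior \emph{guarantees equilibrium} if every game with that prior has an equilibrium.
\end{defn}

\subsection{Examples}
Each example has two agents.

\begin{example}[Truth or noise]\label{ex:truth}
Both signals are uniform on $[0,1]$. They are equal with probability $p\in(0,1)$ and independent otherwise. This prior has full support and is not absolutely continuous.
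\end{example}

\begin{example}[Additive noise]\label{ex:circle}
The signal $t^1$ is uniform on $\mathbb R/\mathbb Z$, and $t^2-t^1$ is independent of $t^1$ with law $\nu$. The prior is absolutely continuous exactly when $\nu$ has a density.
\end{example}

\begin{example}[Gaussian sequences]\label{ex:gauss}
Here $t^1=(\xi_1,\xi_2,\dots)$ and $t^2=(\zeta_1,\zeta_2,\dots)$. The pairs $(\xi_l,\zeta_l)$ are independent and bivariate normal, with standard marginals and correlations $\rho_l\in[0,\rho]$, where $0<\rho<1$. Two Brownian paths with correlation $\rho$, expanded in an orthonormal basis, give $\rho_l\equiv\rho$.
\end{example}

\section{The Interaction Structure}\label{sec:B}

\subsection{Definition}
Let $S$ be the disjoint union of the $T^i$, with the measure $\mu$ that equals $\mu^i$ on $T^i$. Let $\mathcal F$ be the set of measurable $f:S\to[0,1]$, modulo null sets. The \emph{interaction structure} is the map $B:\mathcal F\to\mathcal F$ given by
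\[
(Bf)(t^i)=E\Big[\prod_{j\ne i}f(t^j)\;\Big|\;t^i\Big].
\]
With two agents this is the Markov operator of \citet{GM}: a particle at one agent's signal jumps to a signal of the other, drawn from the first agent's belief. With more agents the particle branches, sending one offspring to each other agent.

\begin{defn}
The interaction structure is \emph{compact} if $B\mathcal F$ is totally bounded in $L^1(\mu)$.
\end{defn}

Write $K^i\subseteq L^1(\mu^i)$ for the set of restrictions to $T^i$ of functions in $B\mathcal F$. Then $B$ is compact if and only if every $K^i$ is totally bounded. Approximating a finite net by simple functions gives the description in the Introduction. For each $\varepsilon>0$ there must be a finite partition of $T^i$ such that averaging over its cells moves every member of $K^i$ by at most $\varepsilon$ in $L^1$.

\begin{fact}\label{fact:basic}
An absolutely continuous prior has a compact interaction structure. For any $P$ and $\eta\in(0,1)$, the interaction structures of $P$, $P_\eta$ and $P_+$ are either all compact or all noncompact.
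\end{fact}

The proof is in Appendix \ref{app:fact}.

\subsection{The Examples Revisited}
In Example \ref{ex:circle}, $B$ acts by convolution, with multipliers of modulus $|\widehat\nu(k)|$. If $\widehat\nu(k)\to0$, it is a compact operator on $L^2$, and hence compact in our sense. Otherwise, take $f_k(x)=(1+\cos2\pi kx)/2$ along a sequence of positive integers on which $|\widehat\nu(k)|$ is bounded away from zero. The functions $Bf_k-1/2$ are orthogonal and uniformly bounded, and their $L^2$ norms stay away from zero. They are therefore separated in $L^1$.

So $B$ is compact if and only if $\widehat\nu(k)\to0$. There are singular laws with this property \citep{Menshov}. Example \ref{ex:truth} is the case in which $\widehat\nu(k)=p$ for all $k\ne0$, so it is not compact. Example \ref{ex:gauss} is the subject of Section \ref{sec:gauss}.

\section{Compactness Is Sufficient}\label{sec:suff}

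The obstacle to existence was identified by \citet{MW}. Suppose that two agents share a uniform signal and both play its $k$th binary digit. They match perfectly for every $k$. Yet each strategy converges weakly to a coin toss, and independent coin tosses match only half the time. Compactness excludes this discontinuity.

\begin{lem}\label{lem:cont}
Suppose that $B$ is compact. If $f_k\to f$ in $\mathcal F$, in the weak$^*$ topology of $L^\infty(\mu)$, then $E\prod_if_k(t^i)\to E\prod_if(t^i)$.
\end{lem}

\begin{proof}
Replace one factor at a time. The difference of the two expectations is $\sum_i\int(f_k-f)\,r_{i,k}\,d\mu^i$, where
\[
r_{i,k}=E\Big[\prod_{j<i}f_k(t^j)\prod_{j>i}f(t^j)\;\Big|\;t^i\Big]\in K^i.
\]
A bounded weak$^*$ null sequence tends to zero uniformly on any totally bounded subset of $L^1$.
\end{proof}

\begin{prop}\label{prop:suff}
If the interaction structure is compact, the prior guarantees equilibrium.
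\end{prop}

Lemma \ref{lem:cont} makes expected payoffs jointly continuous in strategies. The rest is the fixed-point argument of \citet{MW} and \citet{Balder}, which we give in Appendix \ref{app:suff}.

\section{Compactness Is Necessary}\label{sec:nec}

Discontinuous payoffs do not by themselves preclude equilibrium. Two agents who always see the same signal can play a Nash equilibrium at each signal. The next result shows that this escape is fragile.

\begin{prop}\label{prop:nec}
Suppose that the interaction structure of $P$ is not compact.
\begin{enumerate}
\item[(a)] If $P$ has full support, some finite game with prior $P$ has no equilibrium. Its payoffs are bounded if $dQ/dP$ is bounded.
\item[(b)] Some finite game with prior $P_+$ and bounded payoffs has no equilibrium.
\end{enumerate}
\end{prop}

In particular, Example \ref{ex:truth} admits a finite game with bounded payoffs and no equilibrium. Since $dQ/dP_\eta\le1/\eta$, combining Fact \ref{fact:basic} with Propositions \ref{prop:suff} and \ref{prop:nec} gives our main conclusion.

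\begin{cor}\label{cor:main}
A prior with full support guarantees equilibrium if and only if its interaction structure is compact. For an arbitrary prior $P$ and any $\eta\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item the interaction structure of $P$ is compact;
\item $P_\eta$ guarantees equilibrium;
\item $P_+$ guarantees equilibrium.
\end{enumerate}
\end{cor}

\subsection{The Escalation Game}\label{sec:game}
We first describe the game informally. Agent 1 forecasts what the others do. Agent 2 compares this forecast, as a function of $t^1$, with a dense list of functions, and sounds an alarm when he finds a close match. Later entries in the list produce quieter alarms. Agent 1 announces how loud he expects the alarm to be. The others respond with strategies whose forecast is far from every entry that could have produced so loud an alarm.

Finitely many actions suffice because each comparison is assigned to a different set of signals. The announcement is ambiguous at the boundary between two ranges of loudness. We therefore use two channels, $e\in\{0,1\}$, with overlapping ranges, so that one channel is always unambiguous.

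\subsubsection*{Data}
The game depends on the following objects, where $k$ and $m$ range over the positive integers:
\begin{itemize}
\item a probability $P'\ll P$ with the same marginals as $P$, with density $h$ and expectation $E'$;
\item measurable integer \emph{labels} $k(t^1)$ and $m(t^2)$, each taking every positive integer value with positive probability;
\item measurable sets $F^j_k\subseteq T^j$ for $j\ne1$, and measurable functions $g_{m,e}:T^1\to[0,1]$;
\item weights $\omega_m\in(0,1]$, intervals $[\alpha_k,\beta_k]\subseteq(0,2]$, and a tolerance $\delta>0$.
\end{itemize}

\subsubsection*{Actions}
Every agent $j\ne1$ chooses two bits $s^j_0,s^j_1\in\{0,1\}$. Agent 2 also chooses an alarm $w\in\{0,1\}$, whose loudness is $W=\omega_{m(t^2)}w$. Agent 1 chooses a verdict $v\in\{\mathrm{low},\vin,\mathrm{high}\}$. He also chooses two forecasts $z_0,z_1$ from a finite subset of $[0,1]$ that comes within $\delta$ of every point of $[0,1]$.

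\subsubsection*{Payoffs}
Write $k=k(t^1)$ and $m=m(t^2)$. Agent 1 receives
\[
-\sum_{e}\Big(z_e-\prod_{j\ne1}s^j_e\Big)^2+h\,(\alpha_k-W)\one\{v=\mathrm{low}\}+h\,(W-\beta_k)\one\{v=\mathrm{high}\}.
\]
Every agent $j\ne1$ receives
\begin{equation}\label{eq:bits}
h\,\one\{v=\vin\}\;s^j_{k\bmod2}\,\big(2\cdot\one\{t^j\in F^j_k\}-1\big),
\end{equation}
and agent 2 receives in addition
\begin{equation}\label{eq:alarm}
h\,w\,\Big(4\delta-\sum_e|z_e-g_{m,e}(t^1)|\Big).
\end{equation}

Given a strategy profile, let probabilities and expectations include the agents' randomization, and define
\begin{gather*}
R_e(t^1)=E\Big[\prod_{j\ne1}s^j_e\;\Big|\;t^1\Big],\qquad\lambda(t^1)=E'[W\mid t^1],\\
D_m(t^2)=E'\Big[\sum_e|z_e-g_{m,e}(t^1)|\;\Big|\;t^2\Big].
\end{gather*}

\begin{lem}\label{lem:br}
In any equilibrium, the following hold at almost every signal.
\begin{enumerate}
\item[(i)] Each forecast satisfies $|z_e-R_e(t^1)|\le\delta$.
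\item[(ii)] With label $k$, agent 1 surely says ``in'' if $\alpha_k<\lambda(t^1)<\beta_k$, and never does if $\lambda(t^1)\notin[\alpha_k,\beta_k]$.
\item[(iii)] With label $m$, agent 2 surely sounds the alarm if $D_m(t^2)<4\delta$, and never does if $D_m(t^2)>4\delta$.
\item[(iv)] Let $j\neq1$, let $k\ge1$, and put $e=k\bmod2$. Then $s^j_e=\one\{t^j\in F^j_k\}$ whenever
\[
P'\big(v=\vin,\ k(t^1)=k\mid t^j\big)>\sum_{\substack{k'\equiv k\ (\mathrm{mod}\ 2)\\k'\ne k}}P'\big(v=\vin,\ k(t^1)=k'\mid t^j\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Because $P$ and $P'$ have the same marginals, $E[hX\mid t^i]=E'[X\mid t^i]$ for bounded $X$. Each payoff is additively separable in the components of the agent's own action, so each component must be optimal on its own.

The expected loss from a forecast is $(z_e-R_e)^2$ plus a term not involving $z_e$, which gives (i). The three verdicts earn $\alpha_k-\lambda$, $0$ and $\lambda-\beta_k$, which gives (ii). Sounding the alarm earns $4\delta-D_m$, which gives (iii). The gain from $s^j_e=1$ is a signed sum of the probabilities in (iv). Under the stated inequality the $k$th term determines its sign, and that term is positive exactly when $t^j\in F^j_k$.
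\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}(a)}\label{sec:proof}
Number the agents so that $K^1$ is not totally bounded. Then $L^1(\mu^1)$ is infinite-dimensional. So is $L^1(\mu^j)$ for some $j\ne1$, since otherwise $K^1$ would be a bounded subset of a finite-dimensional space. Call this agent 2. Both $T^1$ and $T^2$ can be partitioned into infinitely many sets of positive measure, which provides the labels.

A $[0,1]$-valued function is a uniform limit of convex combinations of indicators. Hence $K^1$ lies in the closed convex hull of the functions
\[
P(t^j\in F^j\text{ for all }j\ne1\mid t^1),\qquad F^j\subseteq T^j.
\]
The closed convex hull of a totally bounded set is totally bounded, so this family is not. Choose $\delta>0$ such that no finite collection of open $L^1$ balls of radius $6\delta$ covers it.

Let the pairs $(g_{m,0},g_{m,1})$ be $L^1$-dense among pairs of $[0,1]$-valued functions on $T^1$. For each $k$, choose the sets $F^j_k$ so that $r_k=P(t^j\in F^j_k\text{ for all }j\ne1\mid t^1)$ satisfies
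\begin{equation}\label{eq:far}
\|r_k-g_{m,e}\|_1\ge6\delta\qquad\text{for all }m\le k\text{ and }e\in\{0,1\}.
\end{equation}
Finally, set
\[
P'=Q,\qquad\omega_m=2^{-m},\qquad[\alpha_k,\beta_k]=[2^{-k},3\cdot2^{-k}].
\]
Intervals whose indices are distinct and of the same parity are disjoint. Payoffs are bounded by a constant multiple of $1+h$, so they are integrable, and they are bounded if $h$ is.

Suppose that there is an equilibrium. Signals are independent under $Q$, so $\lambda$ and every $D_m$ are constants, and $0\le\lambda\le1/2$.

\subsubsection*{Step 1: Some alarm sounds}
Choose $m$ with $\sum_e\|R_e-g_{m,e}\|_1<2\delta$. Lemma \ref{lem:br}(i) gives $D_m<4\delta$. By (iii), agent 2 sounds the alarm at label $m$. Hence $\lambda>0$.

\subsubsection*{Step 2: Loudness determines play on one channel}
Choose $k$ with $2^{-k}<\lambda\le2^{1-k}$, and let $e=k\bmod2$. Then $\lambda$ is interior to $[\alpha_k,\beta_k]$ and lies in no other interval of that parity. By (ii), agent 1 says ``in'' at label $k$ and at no other label of that parity. By independence, label $k$ has positive $Q$-probability given $t^j$. So (iv) gives $s^j_e=\one\{t^j\in F^j_k\}$ almost surely for every $j\ne1$, and $R_e=r_k$.

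\subsubsection*{Step 3: That play silences the loud alarms}
By (i) and (\ref{eq:far}), $D_m\ge5\delta$ for every $m\le k$. By (iii), no alarm sounds at these labels. Thus $W\le2^{-k-1}$ almost surely, which contradicts $\lambda>2^{-k}$. \qed

\medskip
For part (b), the outsider sounds the alarm and relays the verdict. The details are in Appendix \ref{app:outsider}.

\subsection{Related Results}
The counterexamples of \citet{Simon}, \citet{Hellman} and \citet{ST} use specially built priors under which each agent considers finitely many states possible. \citet{HL} prove existence for purely atomic beliefs when the common knowledge relation is smooth. For a nonsmooth relation, they construct some type space and game without equilibrium. In Proposition \ref{prop:nec}(a) the prior is given, and only the game is chosen.

\citet{Stinchcombe} studies the payoff discontinuities that arise without absolute continuity. \citet{HS} give a necessary and sufficient condition for the existence of \emph{pure} equilibria, while maintaining absolute continuity.

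The idea of pushing play along a sequence with no limit point comes from the proof, due to \citet{Klee}, that a noncompact convex subset of a normed space lacks the fixed-point property. It also resembles the integer games of implementation theory. The work here lies in producing such a map from best responses, with finitely many actions and a given prior.

\section{Gaussian Signals}\label{sec:gauss}

By the theorem of \citet{Kakutani} on product measures, the prior in Example \ref{ex:gauss} is absolutely continuous if $\sum_l\rho_l^2<\infty$ and is singular to $Q$ otherwise. In the singular case Proposition \ref{prop:nec}(a) does not apply. Compactness is nevertheless the exact condition.

\begin{prop}\label{prop:gauss}
In Example \ref{ex:gauss}, the following are equivalent:
\begin{enumerate}
\item $\rho_l\to0$;
\item the interaction structure is compact;
\item the prior guarantees equilibrium;
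\item every finite game with bounded payoffs has an equilibrium.
\end{enumerate}
\end{prop}

Thus $\rho_l=1/(2\sqrt l)$ gives a singular prior that guarantees equilibrium. Two agents who observe imperfectly correlated Brownian paths, with any nonzero correlation, can face a finite game that has none.

\subsection{Key Steps in the Proof}
In Section \ref{sec:proof}, all signals of agent 1 agreed on the expected loudness. Now they may disagree, and their disagreement may itself set off alarms. The following estimate limits it.

\begin{lem}\label{lem:conc}
Let $C=4/(1-\rho)$ and $\kappa=(1-\rho)/(2\rho)$. Let $\psi:T^2\to[0,1]$ have mean $\bar\lambda\in(0,1)$, and put $\lambda=E[\psi\mid t^1]$. Then
\[
P\big(\lambda\notin(\bar\lambda^{C},\bar\lambda^{1/C})\big)\le2\bar\lambda^{1+\kappa}.
\]
This remains true if each agent also observes an independent uniform variable.
\end{lem}

We take the intervals $[\alpha_k,\beta_k]$ to shrink doubly exponentially, so that one of them contains $(\bar\lambda^C,\bar\lambda^{1/C})$. Signals that misjudge the interval then cause false alarms with probability of order at most $\bar\lambda^{1+\kappa}\log(1/\bar\lambda)$. This is too little to sustain an average loudness of $\bar\lambda$. Appendices \ref{app:conc} and \ref{app:gauss} give the proofs.

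\section{Concluding Discussion}\label{sec:disc}

\subsubsection*{Network Games}
Let $\Gamma=(\gamma^{ij})$ be a row-stochastic matrix with zero diagonal, such that $\gamma^{ij}>0$ exactly when $\gamma^{ji}>0$. A \emph{network game} has payoffs $u^i=\sum_j\gamma^{ij}u^{ij}(a^i,a^j,t^i,t^j)$, where each term meets our standing conditions. For these games the relevant operator is the linear one of \citet{GM}:
\[
(B_\Gamma f)(t^i)=\sum_j\gamma^{ij}E[f(t^j)\mid t^i].
\]

\begin{cor}\label{cor:net}
If $B_\Gamma\mathcal F$ is totally bounded in $L^1(\mu)$, every network game on $\Gamma$ has an equilibrium. If $P$ has full support, the converse holds.
\end{cor}

\begin{proof}
Taking $f$ supported on a single $T^j$ shows that the condition holds exactly when every linked pair has a compact two-agent interaction structure. In that case Appendix \ref{app:suff} shows that the expectation of each payoff term is continuous, and the same fixed-point theorem applies. Otherwise some linked pair is noncompact. Full support passes to its marginal, so we give that pair the game of Proposition \ref{prop:nec}(a) and set all other terms to zero.
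\end{proof}

Pairwise compactness does not suffice for general games. Let $t^1,t^2$ be independent and uniform on $\mathbb R/\mathbb Z$, and let $t^3=t^1+t^2$. The signals are pairwise independent. But $f_k(x)=(1+\cos2\pi kx)/2$ gives $(Bf_k)(t^3)=\frac14+\frac18\cos2\pi kt^3$, so $B$ is not compact. Under $P_\eta$, every network game has an equilibrium, while some three-agent game does not.

\subsubsection*{What Remains Open}
We do not classify every prior without full support. Some noncompact priors of this kind have equilibria in all finite games with bounded payoffs. Examples are the smooth atomic structures of \citet{HL} and the nested structures of \citet{JLS}. Corollary \ref{cor:main} shows that, in the noncompact cases, arbitrarily little noise destroys existence. For two agents, it is natural to ask whether compactness conditional on what is common knowledge is the exact condition in general. We have not proved this.

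\subsubsection*{Scope of the Counterexamples}
Our results concern exact equilibrium. The payoffs in the escalation game are measurable in signals, and we make no claim that they are continuous in them.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Fact \ref{fact:basic}}\label{app:fact}
If $P$ has density $q$ with respect to $Q$, then
\[
(Bf)(t^i)=\int q(t)\prod_{j\ne i}f(t^j)\prod_{j\ne i}\mu^j(dt^j).
\]
Approximate $q$ within $\varepsilon$ in $L^1(Q)$ by a finite linear combination of indicators of rectangles. This puts $K^i$ within $\varepsilon$ of a bounded subset of a finite-dimensional space. So $K^i$ is totally bounded.

Under $P_\eta$, the restriction of $Bf$ to $T^i$ is multiplied by $1-\eta$ and shifted by a constant in $[0,1]$. Under $P_+$, it is multiplied by an arbitrary constant in $[0,1]$, and $K^0$ consists of constants. Neither change affects total boundedness. \qed

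\subsection{Proof of Proposition \ref{prop:suff}}\label{app:suff}
We use two standard results. First, agent $i$'s strategies, modulo null sets, form a convex, weak$^*$ compact and metrizable subset of the dual of the separable space $L^1(\mu^i;C(A^i))$ \citep[see][]{Balder}. Second, a game has an equilibrium if its strategy sets are nonempty compact convex subsets of locally convex Hausdorff spaces, and its payoffs are jointly continuous and affine in the agent's own strategy \citep{Glicksberg}. It remains to check joint continuity.

Consider a payoff $u(a,t)=\prod_jq^j(t^j)\phi^j(a^j)$, with $q^j$ measurable, $\phi^j$ continuous, and all factors in $[0,1]$. Its expectation is $E\prod_jf(t^j)$, where
\[
f(t^j)=q^j(t^j)\int\phi^j(a^j)\,\sigma^j(da^j\mid t^j).
\]
Convergence of strategies implies weak$^*$ convergence of $f$. So the expectation is continuous, by Lemma \ref{lem:cont}.

Linear combinations of such payoffs are dense in $L^1(P;C(A))$. This follows from the Stone--Weierstrass theorem and the density in $L^1(P)$ of the span of indicators of rectangles. Changing $u$ by $\varepsilon$ in that norm changes its expectation by at most $\varepsilon$ at every strategy profile. Every expected payoff is thus a uniform limit of continuous functions. \qed

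\subsection{Proof of Proposition \ref{prop:nec}(b)}\label{app:outsider}
Choose $k(t^1)$, $\delta$, $g_{m,e}$, $F^j_k$, $\omega_m$ and $[\alpha_k,\beta_k]$ as in Section \ref{sec:proof}. Use the prior $P_+$, with $h=1$, and change the game in two ways.

First, move the alarm and the payoff (\ref{eq:alarm}) from agent 2 to agent 0, whose label $m(t^0)$ equals $m$ with probability $2^{-m}$. Because $t^0$ and $t^1$ are independent, $\lambda$ and the $D_m$ are again constants.

Second, give agent 0 an extra bit $v'$ with payoff
\[
v'\,\big(\one\{v=\vin\}-\tfrac12\big)\,\one\{k(t^1)=m(t^0)\}.
\]
In (\ref{eq:bits}), for $j=2,\dots,n$, replace $\one\{v=\vin\}$ by $v'$ and $k(t^1)$ by $m(t^0)$.

Steps 1 and 3 are unchanged. In Step 2, agent 1 says ``in'' at label $k$ and at no other label of that parity. Agent 0 therefore strictly prefers $v'=1$ at label $k$, and $v'=0$ at the other labels of that parity. Since $t^0$ is independent of $t^j$, the gain to agent $j$ from $s^j_e=1$ is $2^{-k}(2\cdot\one\{t^j\in F^j_k\}-1)$. So $R_e=r_k$ as before, and the same contradiction follows. \qed

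\subsection{Proof of Lemma \ref{lem:conc}}\label{app:conc}
Let $X,Y$ be standard normal vectors in $\mathbb R^d$, jointly normal with cross-covariance $\rho I$, and let $\phi,\psi\ge0$. The hypercontractive inequality of \citet{Nelson} and its reverse, due to \citet{Borell}, give
\[
\|\phi\|_{1-\rho}\|\psi\|_{1-\rho}\le E[\phi(X)\psi(Y)]\le\|\phi\|_{1+\rho}\|\psi\|_{1+\rho}.
\]
For functions with values in $[0,1]$, it follows that
\begin{equation}\label{eq:hyper}
(E\phi\,E\psi)^{1/(1-\rho)}\le E[\phi\psi]\le(E\phi\,E\psi)^{1/(1+\rho)}.
\end{equation}
Lowering some correlations, or adding independent coordinates, amounts to averaging $\phi$ and $\psi$ over independent noise. This preserves their means and their range $[0,1]$. Martingale convergence then extends (\ref{eq:hyper}) to functions of $t^1$ and $t^2$.

Let $p=P(\lambda\ge\bar\lambda^{1/C})$, and let $\phi$ be the indicator of this event. The upper bound gives $\bar\lambda^{1/C}p\le(p\bar\lambda)^{1/(1+\rho)}$. Hence
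\[
p^\rho\le\bar\lambda^{1-(1+\rho)/C}\le\bar\lambda^{(1+\rho)/2},
\]
so $p\le\bar\lambda^{1+\kappa}$. Similarly, let $p'=P(\lambda\le\bar\lambda^C)$. The lower bound gives $(p'\bar\lambda)^{1/(1-\rho)}\le\bar\lambda^Cp'$. Hence $(p')^\rho\le\bar\lambda^3$, so $p'\le\bar\lambda^{1+\kappa}$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}\label{app:gauss}
Conditional expectation maps the orthonormal Hermite product $\prod_lH_{d_l}(\zeta_l)$ to $\prod_l\rho_l^{d_l}H_{d_l}(\xi_l)$, and symmetrically. If $\rho_l\to0$, only finitely many of the multipliers $\prod_l\rho_l^{d_l}$ exceed any given $\varepsilon>0$. So $B$ is a compact operator on $L^2$, and (1) implies (2). Proposition \ref{prop:suff} shows that (2) implies (3), and (3) implies (4) by definition.

Now suppose that $\rho_l\ge\underline\rho>0$ for infinitely many $l$. We construct a finite game with bounded payoffs and no equilibrium.

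\subsubsection*{A change of measure}
Let $\widetilde P$ be obtained from $P$ by making $\xi_1,\zeta_1$ independent and uniform on $[0,1]$. The density $d\widetilde P/dP$ is bounded. Multiplying payoffs by it turns a game under $\widetilde P$ into a game under $P$ with the same ex ante payoffs at every strategy profile. So we may assume that the prior is $\widetilde P$, and we rename it $P$. Lemma \ref{lem:conc} applies to this prior.

\subsubsection*{A uniform separation}
We need a version of (\ref{eq:far}) that holds conditionally on $t^2$.

\begin{lem}\label{lem:sep}
There is a $\delta>0$ with the following property. Let $l\ge2$ satisfy $\rho_l\ge\underline\rho$, and let $r=P(\sin\zeta_l>0\mid t^1)$. If $g:T^1\to[0,1]$ does not depend on $\xi_l$, then $E[\,|r-g|\mid t^2]\ge6\delta$ almost surely.
\end{lem}

\begin{proof}
Let $G$ be standard normal. For $q\in[\underline\rho,\rho]$, put
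\[
\Psi_q(x)=\Pr\big(\sin(x+\sqrt{1-q^2}\,G)>0\big).
\]
This is continuous in $(q,x)$ and $2\pi$-periodic in $x$. It is not constant in $x$, because its first Fourier coefficient is that of a square wave times a positive factor. We have $r=\Psi_{\rho_l}(\rho_l\xi_l)$.

Condition on $t^2$ and on all coordinates of $t^1$ other than $\xi_l$. Then $g$ is a constant $y\in[0,1]$, and $\rho_l\xi_l$ is normal with mean $\rho_l^2\zeta_l$ and variance $\rho_l^2(1-\rho_l^2)$. The function
\[
(q,x,y)\longmapsto E\big|\Psi_q\big(x+q\sqrt{1-q^2}\,G\big)-y\big|
\]
is continuous and strictly positive on the compact set $[\underline\rho,\rho]\times[0,2\pi]\times[0,1]$. Let $6\delta$ be its minimum.
\end{proof}

\subsubsection*{The data of the game}
We use the game of Section \ref{sec:game} with $P'=P$, so that $h=1$ and payoffs are bounded. Take $\delta$ from Lemma \ref{lem:sep}, and $C,\kappa$ from Lemma \ref{lem:conc}.

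Each agent's label is a function of his uniform coordinate and equals $k$ with probability $2^{-k}$. The pairs $(g_{m,0},g_{m,1})$ are dense as before, and each function depends on finitely many coordinates. Put $L=C^3$ and
\[
\alpha_k=\exp(-CL^{k+1}),\qquad\beta_k=\exp(-L^k/C).
\]
Since $L>C^2$, we have $\beta_{k+2}<\alpha_k$. So distinct intervals of the same parity are disjoint. All the weights equal a constant $\omega\in(0,e^{-L}]$, chosen so small that
\begin{equation}\label{eq:small}
(4/\delta)\,x^\kappa\log(1/x)<1/2\qquad\text{for }0<x\le\omega.
\end{equation}
For each $k$, choose an integer $M_k$ with $2^{-M_k}\le\frac12\exp(-L^{k+1})$. Then choose $l_k\ge2$ with $\rho_{l_k}\ge\underline\rho$, such that no $g_{m,e}$ with $m\le M_k$ depends on $\xi_{l_k}$. Let $F^2_k=\{\sin\zeta_{l_k}>0\}$ and $r_k=P(F^2_k\mid t^1)$.

Suppose that there is an equilibrium, and let $\bar\lambda=EW\le\omega$.

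\subsubsection*{Step 1: Some alarm sounds}
Choose $m$ with $\sum_e\|R_e-g_{m,e}\|_1<2\delta$. By Lemma \ref{lem:br}(i), $ED_m<4\delta$, so $D_m<4\delta$ with positive probability. The function $D_m$ does not depend on agent 2's uniform coordinate, so this event is independent of his label. Lemma \ref{lem:br}(iii) then gives $\bar\lambda>0$.

\subsubsection*{Step 2: Loudness nearly determines play on one channel}
Choose $k\ge1$ with $L^k\le\log(1/\bar\lambda)<L^{k+1}$, and let $e=k\bmod2$. Then $(\bar\lambda^C,\bar\lambda^{1/C})\subseteq(\alpha_k,\beta_k)$. Let $U$ be the set of $t^1$ with $\lambda(t^1)\notin(\alpha_k,\beta_k)$. Applying Lemma \ref{lem:conc} to $\psi=E[W\mid t^2]$ gives $P(U)\le2\bar\lambda^{1+\kappa}$.

Outside $U$, agent 1 says ``in'' at label $k$ and at no other label of that parity. So in Lemma \ref{lem:br}(iv), the left side is at least $2^{-k}-P(U\mid t^2)$ and the right side is at most $P(U\mid t^2)$. Hence $s^2_e=\one\{t^2\in F^2_k\}$ unless $P(U\mid t^2)\ge2^{-k-1}$. By Markov's inequality and the bound $2^k\le L^k\le\log(1/\bar\lambda)$,
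\begin{equation}\label{eq:err}
\|R_e-r_k\|_1\le2^{k+1}P(U)\le4\bar\lambda^{1+\kappa}\log(1/\bar\lambda).
\end{equation}

\subsubsection*{Step 3: False alarms are too rare}
For $m\le M_k$, Lemmas \ref{lem:br}(i) and \ref{lem:sep} give
\[
D_m(t^2)\ge5\delta-E\big[\,|R_e-r_k|\mid t^2\big].
\]
An alarm at any of these labels therefore requires $E[\,|R_e-r_k|\mid t^2]\ge\delta$. That event has probability at most $\|R_e-r_k\|_1/\delta$. The remaining labels have total probability $2^{-M_k}<\bar\lambda/2$. Using $W\le w$, (\ref{eq:err}) and (\ref{eq:small}), we obtain
\[
\bar\lambda\le(4/\delta)\,\bar\lambda^{1+\kappa}\log(1/\bar\lambda)+\bar\lambda/2<\bar\lambda.
\]
This contradiction shows that (4) implies (1). \qed

\end{document}
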